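\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Pro}[Le]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Le]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Linear equivalence up to the convexity radius]{Linear equivalence of refinement schemes\\ up to the convexity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebner proved that a barycentric subdivision scheme with a finite nonnegative mask converges on all Hadamard spaces as soon as it converges on the real line. We remove the hypothesis of nonpositive curvature. The same equivalence holds for data in any ball of radius less than $\pi/(2\sqrt\kappa)$ in a complete $\CAT(\kappa)$ space, and in any ball of radius less than the convexity radius in a complete Riemannian manifold. The mask may have infinite support and the dilation matrix is arbitrary. On compact balls neither stationarity nor a regular grid is needed. The radius bound is optimal on spheres and on all compact symmetric spaces. Finally, we show that the equivalence does not extend to regularity: a scheme with $C^k$ limits on the line can have an arbitrarily small H\"older exponent on a tripod.
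\end{abstract}

\maketitle

\section*{Introduction and main results}

A linear subdivision rule with nonnegative coefficients can be applied to data in a metric space by replacing weighted averages with barycenters. This article asks how far convergence survives this substitution.

Fix an integer $s\times s$ matrix $M$ whose eigenvalues have modulus greater than one. A \emph{mask} is a nonnegative sequence $(a_i)_{i\in\Z^s}$, not necessarily of finite support, such that $\sum_ja_{i-Mj}=1$ for all $i$. Its linear scheme is $\widetilde Sy_i=\sum_ja_{i-Mj}y_j$. A \emph{barycentric refinement} of data $x:\Z^s\to X$ in a metric space $(X,d)$ is a sequence $x=x^0,x^1,\dots$ in which
\begin{equation}\label{eq:rule}
x^{n+1}_i\quad\text{is a barycenter of}\quad\sum_ja_{i-Mj}\,\delta_{x^n_j}.
\end{equation}
It \emph{converges} if there is a continuous $F:\R^s\to X$ with
\begin{equation}\label{eq:conv}
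\sup_id\big(x^n_i,F(M^{-n}i)\big)\to0\qquad(n\to\infty).
\end{equation}
We say that the scheme converges on the real line if this holds for all bounded real data. Our starting point is the following result, which its author calls \emph{linear equivalence}.

\begin{Pro}[Ebner {\cite[Theorem 1]{Ebner}}]\label{Pro:Ebner}
Let $M=2I$ and let the mask be finitely supported. Then convergence on the real line is equivalent to convergence for all bounded data in all Hadamard spaces.
\end{Pro}

Much less is known in the presence of positive curvature. Proximity arguments \cite{WD,Grohs} apply to sufficiently dense data on manifolds. H\"uning and Wallner studied univariate masks of arbitrary sign in nonpositive curvature \cite{HW1} and on the unit sphere \cite{HW2}. On the sphere they work in balls of radius below $\pi/4$ and verify a contractivity estimate for each mask separately. Wallner's survey \cite{Wallner} records that general positively curved manifolds had not been treated, nor multivariate data outside Hadamard spaces, except under a density assumption. More recently, Dyn and Sharon \cite{DS} gave convergence criteria for univariate schemes, including non-stationary ones, in complete metric spaces. These assume contractivity or proximity estimates for the nonlinear scheme.

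Throughout, $X$ and $R\in(0,\infty]$ are of one of two types.
\begin{itemize}
\item[(A)] $X$ is a complete $\CAT(\kappa)$ space, with $R=\pi/(2\sqrt\kappa)$ if $\kappa>0$ and $R=\infty$ if $\kappa\le0$.
\item[(B)] $X$ is a complete connected Riemannian manifold with convexity radius $R>0$. No curvature bound is assumed.
\end{itemize}
A closed ball $B(o,r)$ with $r<R$ is called \emph{small}. A \emph{barycenter} of a discrete probability measure $\mu$ is a minimizer of $\int d(\,\cdot\,,x)^2\,d\mu(x)$ over some small ball carrying $\mu$. In case (A) this is the unique minimizer over all of $X$. In case (B) we make no uniqueness assumption, and our results hold for every choice of barycenters.

\begin{Th}\label{Th:main}
For every dilation matrix and every mask the following are equivalent.
\begin{itemize}
\item[(i)] The scheme converges on the real line.
\item[(ii)] In every space of type {\rm(A)} or {\rm(B)}, every barycentric refinement of data contained in a small ball converges.
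\end{itemize}
\end{Th}

Proposition \ref{Pro:Ebner} is the case $\kappa=0$, $M=2I$, with finite support. When $R=\infty$ all bounded data are allowed. Besides Hadamard spaces, this covers simply connected manifolds without focal points.

On compact balls we can also dispense with the grid and with stationarity. Let $\Omega$ be a metric space, and let $V_n\subseteq\Omega$ be countable sets with $\dist(t,V_n)\to0$ for all $t\in\Omega$. A \emph{refinement process} is a sequence of stochastic matrices $P_n=(P_n(v,w))_{v\in V_{n+1},w\in V_n}$. We write $P_{n,m}=P_{n-1}\cdots P_m$. In a barycentric refinement, $x^{n+1}(v)$ is a barycenter of $\sum_wP_n(v,w)\delta_{x^n(w)}$. Here convergence means that
\begin{equation}\label{eq:conv2}
F(t)=\lim_{n\to\infty,\ V_n\ni v\to t}x^n(v)\quad\text{exists for all }t\in\Omega.
\end{equation}
By a diagonal argument, $F$ is then continuous and the convergence is uniform on compact sets. The process is \emph{linearly convergent} if $(P_{n,m}y)_{n>m}$ has such a limit $Q_my$ for every $m$ and every bounded $y:V_m\to\R$. It is \emph{consistent} if moreover $Q_m(f|_{V_m})\to f$ pointwise for all bounded continuous $f:\Omega\to\R$. Consistency is automatic if the stencil radii $\sup\{\dist(v,w):P_n(v,w)>0\}$ are summable over $n$.

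\begin{Th}\label{Th:general}
For a linearly convergent and consistent refinement process, every barycentric refinement of data contained in a compact small ball converges.
\end{Th}

On a manifold all small balls are compact. The theorem allows irregular meshes, weights depending on level and position, and stencils of growing or infinite size. It assumes neither a rate of linear convergence nor a lower bound on the positive weights.

For finite masks, smallness is needed only locally. If the linear scheme converges, its limits have the form $\sum_k\varphi(t-k)y_k$ with a continuous $\varphi\ge0$. We call
$$W(t)=\{k\in\Z^s:\varphi(t-k)>0\}$$
the \emph{window} at $t$. It consists of the indices that influence the linear limit at $t$.

\begin{Th}\label{Th:local}
Suppose the mask is finitely supported and the scheme converges on the real line. Let $x:\Z^s\to X$ map each window into some small ball. Then the refinement \eqref{eq:rule} is defined at all levels and converges locally uniformly to a locally H\"older continuous function $F$. The point $F(t)$ lies in every small ball containing $x(W(t))$.

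If $x$ is bounded and the balls can be chosen with a common radius $r<R$, then $F$ is H\"older continuous and the supremum in \eqref{eq:conv} decays geometrically.
\end{Th}

The radius cannot be improved. By the \emph{midpoint scheme} we mean the scheme with $M=2I$ in which $x^{n+1}_{2k+\xi}$ is the midpoint of $x^n_k$ and $x^n_{k+\xi}$, for $\xi\in\{0,1\}^s$.

\begin{Th}\label{Th:sharp}
{\rm(i)} For the midpoint scheme on the unit sphere $\Sp^m$, the refinement of $x$ is defined at all levels and converges locally uniformly if and only if $x$ maps every window into an open hemisphere.

{\rm(ii)} A compact set $K\subseteq\Sp^m$ lies in an open hemisphere if and only if every scheme that converges on the real line, in any number of variables, is defined and convergent for all data in $K$.

{\rm(iii)} Let $X$ be a compact Riemannian symmetric space with convexity radius $R$. For every $r>R$ there are data in a ball of radius $r$ for which the bivariate midpoint scheme is uniquely defined at all levels and diverges.
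\end{Th}

On manifolds, barycentric schemes also inherit smoothness, see \cite{Grohs} and \cite[Theorem 3]{Ebner}. One might therefore expect Theorem \ref{Th:local} to hold with the H\"older exponent of the linear scheme. This fails already on the \emph{tripod}, the Hadamard space formed by three half-lines with a common endpoint.

\begin{Th}\label{Th:holder}
For every integer $k\ge1$ and every $\alpha>0$ there is a univariate scheme, with a finite mask and an integer dilation factor, which converges to $C^k$ functions on the real line but has a limit curve in the tripod that is not $\alpha$-H\"older continuous at $0$.
\end{Th}

As in \cite{Ebner}, which builds on Sturm's work \cite{Sturm}, we view refined data as a martingale along a Markov chain. The proof of Proposition \ref{Pro:Ebner} applies Jensen's inequality to the distance functions $d(\,\cdot\,,p)$, and these need not be convex on a small ball. Section \ref{sec:prelim} constructs substitutes for them. Section \ref{sec:conv} proves Theorems \ref{Th:main}--\ref{Th:local}, and the last two sections prove Theorems \ref{Th:sharp} and \ref{Th:holder}. We do not decide whether compactness can always be dropped from Theorem \ref{Th:general}, or whether Theorem \ref{Th:holder} holds with dilation factor two.

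\section{Geometric preliminaries}\label{sec:prelim}

Geodesics are minimizing and parametrized on $[0,1]$. For points $x,z$ at distance less than $2R$ from $b$, put
$$\langle x,z\rangle_b=d(b,x)\,d(b,z)\cos\angle_b(x,z).$$
This expression is symmetric in $x$ and $z$. We use three standard facts.
\begin{itemize}
\item[(G1)] Points at distance less than $2R$ are joined by a unique geodesic, and small balls are convex.
\item[(G2)] For $r<R$ and bounded $Z\subseteq X$ there is $c>0$ such that
$$u\mapsto d(z,\gamma(u))^2-c\,u^2\,d(\gamma(0),\gamma(1))^2$$
is convex for every $z\in Z$ and every geodesic $\gamma$ in $B(z,r)$.
\item[(G3)] If $d(b,x),d(b,z)<2R$ and $\gamma$ runs from $b$ to $x$, then $d(z,\gamma(u))^2$ has right derivative $-2\langle x,z\rangle_b$ at $u=0$.
\end{itemize}
In case (A), see \cite[II.1.4 and II.3.6]{BH} for (G1) and (G3). Comparison with the model surface gives (G2), with $c=1$ if $\kappa\le0$ and $c=\sqrt\kappa\,r\cot(\sqrt\kappa\,r)$ if $\kappa>0$. In case (B) the injectivity radius is at least $2R$, and $d(z,\cdot\,)^2$ has positive definite Hessian at distance less than $R$ from $z$; see \cite[Section 2]{Dibble}. This gives (G1), (G3) and, by compactness, (G2).

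In case (B) barycenters exist by compactness. In case (A) we use Yokota's theorem \cite[Theorem B]{Yokota}, after rescaling the metric: if a small ball carries $\mu$, then $\int d(\,\cdot\,,x)^2d\mu(x)$ has a unique minimizer in $X$, and the minimizer lies in that ball.

Inequality \eqref{eq:var} below is the usual variance inequality when $X$ is a Hadamard space. For $\CAT(1)$ spaces compare \cite{Gietl}.

\begin{Le}\label{Le:bary}
Let $b$ be a barycenter of $\mu$, and let $B(z,\rho)$ be any small ball carrying $\mu$. Then $b\in B(z,\rho)$, and
\begin{equation}\label{eq:first}
\int\langle x,y\rangle_b\,d\mu(x)\le0
\end{equation}
for all $y\in B(z,\rho)$. With $c$ as in {\rm(G2)} for this ball,
\begin{equation}\label{eq:var}
d(b,z)^2+c\int d(b,x)^2\,d\mu(x)\le\int d(x,z)^2\,d\mu(x).
\end{equation}
\end{Le}

\begin{proof}
Let $B(o,r)$ be a small ball carrying $\mu$ over which $b$ is a minimizer. Differentiating along the geodesic from $b$ to $y$ gives \eqref{eq:first} for $y\in B(o,r)$, by (G3) and dominated convergence. Next, if $b,x\in B(z,\rho)$, then (G2) and (G3) give
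$$d(x,z)^2\ge d(b,z)^2-2\langle x,z\rangle_b+c\,d(b,x)^2.$$
So \eqref{eq:var} follows once we know that $b\in B(z,\rho)$ and that \eqref{eq:first} holds for $y=z$. In case (A) we may take $B(o,r)=B(z,\rho)$, and the proof is complete.

In case (B), integrating \eqref{eq:first} in $y$ against $\mu$ shows that $\int\exp_b^{-1}(x)\,d\mu(x)=0$. Hence \eqref{eq:first} holds whenever $d(b,y)<2R$. If a small ball $B(z',\rho')$ carries $\mu$, we therefore have
\begin{equation}\label{eq:gap}
d(b,z')<R\quad\Longrightarrow\quad d(b,z')\le\rho',
\end{equation}
by \eqref{eq:var} for the ball about $z'$ of radius $\max\{\rho',d(b,z')\}$. Now put $\rho'=\max\{r,\rho\}$. For every atom $x$ of $\mu$, the ball $B(x,\rho')$ contains $o$ and $z$, and hence the geodesic $\gamma$ from $o$ to $z$. Thus each $B(\gamma(u),\rho')$ carries $\mu$. By \eqref{eq:gap} the continuous function $d(b,\gamma(u))$ avoids the interval $(\rho',R)$, and it is at most $\rho'$ at $u=0$. So $d(b,z)<R$, and \eqref{eq:gap} gives $d(b,z)\le\rho$.
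\end{proof}

In particular, a refinement never leaves a small ball containing the initial data.

The next lemma supplies the substitutes for distance functions. Convex functions serving a similar purpose were found by Kendall \cite{Kendall} on spherical caps and by Yokota \cite{Yokota} on $\CAT(1)$ balls. Our construction needs no curvature bound. It adapts the device of moving the center of a ball in short steps, known from the regularity theory of harmonic maps \cite{HKW}.

\begin{Le}\label{Le:gauge}
For every small ball $B=B(o,r)$ there is a constant $C$ with the following property. For each $p\in B$ there is a continuous $g_p:B\to\R$ such that
\begin{equation}\label{eq:gauge}
d(x,p)^2\le g_p(x)\le C\,d(x,p)\qquad(x\in B),
\end{equation}
and $g_p(b)\le\int g_p\,d\mu$ whenever $b$ is a barycenter of a measure $\mu$ carried by $B$.
\end{Le}

\begin{proof}
Choose $\eta>0$ with $r+2\eta<R$, an integer $m>r/\eta$, and $K=1+4r^2/\eta^2$. Let $o=o_0,\dots,o_m=p$ be equally spaced on the geodesic from $o$ to $p$, and define
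$$f_k(x)=d(x,o_k)^2-d(p,o_k)^2,\qquad g_p=\max_{0\le k\le m}K^{m-k}f_k.$$
On $B$ we have $f_k\le3r\,d(\,\cdot\,,p)$ and $f_m=d(\,\cdot\,,p)^2$. This proves \eqref{eq:gauge} with $C=3rK^m$.

We claim that $d(x,o_k)<r+2\eta$ whenever the index $k$ attains the maximum at $x\in B$. This is clear for $k=0$. If $k\ge1$ and $d(x,o_k)\ge r+2\eta$, then $d(x,o_{k-1})\ge r+\eta$, whereas $d(p,o_{k-1})\le r$. Thus
$$Kf_{k-1}(x)\ge K\eta^2>4r^2\ge f_k(x),$$
so $k$ does not attain the maximum.

By the claim and (G2), along any geodesic in $B$ the function $g_p$ is locally a maximum of convex functions. Hence it is convex. Let $k$ attain the maximum at $b$. Convexity and (G3) give
$$g_p(x)-g_p(b)\ge-2K^{m-k}\langle x,o_k\rangle_b\qquad(x\in B).$$
Now integrate against $\mu$ and use \eqref{eq:first} with $y=o_k\in B$.
\end{proof}

\section{The convergence problem}\label{sec:conv}

Consider a linearly convergent refinement process and a barycentric refinement $(x^n)$ in a small ball $B=B(o,r)$. Let $c$ and $C$ be the constants of Lemmas \ref{Le:bary} and \ref{Le:gauge} for $B$. Fix $t\in\Omega$, and write $(n,v)\to t$ for the passage to the limit in \eqref{eq:conv2}.

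Schur's theorem states that weakly Cauchy sequences in $\ell^1$ converge in norm. Applied to the rows of $P_{n,m}$, it yields probability vectors $\pi_m=\pi_m^t$ on $V_m$ such that
\begin{equation}\label{eq:schur}
\|P_{n,m}(v,\cdot\,)-\pi_m\|_1\to0\quad\text{as }(n,v)\to t.
\end{equation}
They represent the functionals $y\mapsto Q_my(t)$. Since $Q_m=Q_{m+1}P_m$, we have $\pi_m=\pi_{m+1}P_m$. Iterating Lemma \ref{Le:gauge} gives
\begin{equation}\label{eq:jensen}
g_p\circ x^n\le P_{n,m}(g_p\circ x^m)\qquad(n>m,\ p\in B).
\end{equation}
Together with \eqref{eq:gauge}, this implies
\begin{equation}\label{eq:trap}
d(x^n(v),p)^2\le C\Big(\sum_w\pi_m(w)\,d(x^m(w),p)+2r\,\|P_{n,m}(v,\cdot\,)-\pi_m\|_1\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th:general}]
Let $\nu_m$ be the image of $\pi_m$ under $x^m$. Since $B$ is compact, a subsequence of $(\nu_m)$ converges weakly to a probability measure $\nu$. Choose $p\in\supp\nu$. By \eqref{eq:jensen}, the numbers $G_m=\int g_p\,d\nu_m$ are nonincreasing, so they converge to $G=\int g_p\,d\nu$. By \eqref{eq:schur} and \eqref{eq:jensen}, the upper limit of $g_p(x^n(v))$ as $(n,v)\to t$ is at most $G_m$ for every $m$. Hence
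\begin{equation}\label{eq:limsup}
\limsup_{(n,v)\to t}g_p(x^n(v))\le G.
\end{equation}
Given $\eps>0$, there is thus a neighborhood $O$ of $t$ such that $g_p\circ x^n\le G+\eps$ on $V_n\cap O$ for all large $n$. Consistency gives $\pi_n(V_n\cap O)\to1$. So the closed set $\{g_p\le G+\eps\}$ has full $\nu$-measure.

It follows that $g_p\le G=\int g_p\,d\nu$ holds $\nu$-almost everywhere, which forces $g_p=G$ on $\supp\nu$. In particular $G=g_p(p)=0$. By \eqref{eq:limsup} and \eqref{eq:gauge}, $x^n(v)\to p$ as $(n,v)\to t$.
\end{proof}

Without compactness we use the mixing coefficients
$$\beta_N(t)=\sup_m\sum_{v\in V_{m+N}}\pi_{m+N}(v)\,\|P_{m+N,m}(v,\cdot\,)-\pi_m\|_1.$$

\begin{Le}\label{Le:mix}
For all integers $N,J\ge1$ there are $m<JN$ and $p\in B$ with
\begin{equation}\label{eq:conc}
\sum_w\pi_m(w)\,d(x^m(w),p)\le r\sqrt{\frac N{cJ}}+2r\beta_N(t).
\end{equation}
If $\beta_N(t)\to0$ as $N\to\infty$, then the limit \eqref{eq:conv2} exists at $t$.
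\end{Le}

\begin{proof}
Put $e_l=\sum_w\pi_l(w)\,d(x^l(w),o)^2\in[0,r^2]$. Averaging \eqref{eq:var} with $z=o$ against $\pi_{l+1}$ gives
\begin{equation}\label{eq:energy}
c\sum_{v,w}\pi_{l+1}(v)P_l(v,w)\,d(x^{l+1}(v),x^l(w))^2\le e_l-e_{l+1}.
\end{equation}
So $(e_l)$ is nonincreasing, and $e_m-e_{m+N}\le r^2/J$ for some $m\in\{0,N,\dots,(J-1)N\}$.

Let $I_{m+N},\dots,I_m$ be the Markov chain with initial law $\pi_{m+N}$ and transition matrices $P_{m+N-1},\dots,P_m$. Then $I_l$ has law $\pi_l$. For $Y_l=x^l(I_l)$, the Cauchy--Schwarz inequality and \eqref{eq:energy} give
$$\E\,d(Y_{m+N},Y_m)^2\le N\sum_{l=m}^{m+N-1}\E\,d(Y_{l+1},Y_l)^2\le\frac{Nr^2}{cJ}.$$
The law of $(I_{m+N},I_m)$ is within $\ell^1$-distance $\beta_N(t)$ of $\pi_{m+N}\otimes\pi_m$. Hence the mean of $d(x^{m+N}(v),x^m(w))$ under this product measure is at most the right side of \eqref{eq:conc}. So \eqref{eq:conc} holds with $p=x^{m+N}(v)$ for some $v$.

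If $\beta_N(t)\to0$, we can make the right side of \eqref{eq:conc} smaller than any $\eps>0$ by choosing first $N$ and then $J$. By \eqref{eq:trap} and \eqref{eq:schur},
\begin{equation}\label{eq:cauchy}
\limsup_{(n,v)\to t}d(x^n(v),p)^2\le C\eps.
\end{equation}
Thus $x^n(v)$ satisfies the Cauchy criterion as $(n,v)\to t$, and $X$ is complete.
\end{proof}

A stationary scheme is a refinement process with $V_n=M^{-n}\Z^s$, which we index by $\Z^s$, and $P_n=P=(a_{i-Mj})_{i,j}$. If it converges on the real line, then it is linearly convergent. We put $\Phi(t)=\pi_0^t$, so that $\pi_m^t=\Phi(M^mt)$. From $P^n(i+M^nk,j+k)=P^n(i,j)$ we get $\Phi(t)_k=\varphi(t-k)$, where $\varphi(t)=\Phi(t)_0$.

\begin{Le}\label{Le:lin}
If the scheme converges on the real line, then $\Phi:\R^s\to\ell^1$ is uniformly continuous,
$$\eps_n:=\sup_i\|P^n(i,\cdot\,)-\Phi(M^{-n}i)\|_1\to0,\qquad\text{and}\qquad\sup_t\beta_N(t)\to0.$$
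\end{Le}

\begin{proof}
The linear limit functions are continuous, so $\Phi$ is weakly continuous. By Schur's theorem it is norm continuous. Integer translations of $t$ only shift the vector $\Phi(t)$, so $\Phi$ is uniformly continuous.

For the same reason, the supremum defining $\eps_n$ may be restricted to $M^{-n}i\in[0,1]^s$. If $\eps_n\not\to0$, a convergent subsequence of offending points $M^{-n}i$ contradicts \eqref{eq:schur} and the continuity of $\Phi$.

Finally, $\Phi([0,1]^s)$ is compact in $\ell^1$, so $\sup_t\sum_{|i-t|>L}\Phi(t)_i\to0$ as $L\to\infty$. We have
$$\beta_N(t)\le\eps_N+\sup_{\tau\in\R^s}\sum_i\Phi(M^N\tau)_i\,\|\Phi(M^{-N}i)-\Phi(\tau)\|_1.$$
For large $L$ the terms with $|i-M^N\tau|>L$ have uniformly small sum. In the other terms $|M^{-N}i-\tau|\le L\|M^{-N}\|$, which tends to zero. Uniform continuity of $\Phi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
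The real line is of type (A) with $R=\infty$, so (ii) implies (i). Assume (i). By Lemmas \ref{Le:mix} and \ref{Le:lin}, the limit $F$ in \eqref{eq:conv2} exists everywhere, and so it is continuous.

Given $\eps>0$, choose $N$ and $J$ such that the right side of \eqref{eq:conc} is less than $\eps$ for all $t$. Let $n>JN$ and $i\in\Z^s$. Take $m$ and $p$ from Lemma \ref{Le:mix} for $t=M^{-n}i$. Then $d(F(t),p)^2\le C\eps$ by \eqref{eq:cauchy}, while \eqref{eq:trap} gives
$$d(x^n_i,p)^2\le C\Big(\eps+2r\max_{0\le l<JN}\eps_{n-l}\Big).$$
These bounds do not depend on $i$, and \eqref{eq:conv} follows.
\end{proof}

For finite masks we show that the circumradius of the data in a window contracts. As in the contractivity lemma of \cite{Ebner}, the input from the linear theory is that nearby indices have a common ancestor.

\begin{proof}[Proof of Theorem \ref{Th:local}]
The function $\varphi$ has compact support, so the windows are finite and have bounded diameter. The identity $\Phi(t)=\Phi(Mt)P$ shows that
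$$i\in W(Mt),\quad a_{i-Mj}>0\quad\Longrightarrow\quad j\in W(t).$$
Every index belongs to some window. By induction and Lemma \ref{Le:bary}, the refinement is therefore defined at all levels, and every small ball containing
$$H_n(t)=x^n(W(M^nt))$$
also contains $H_{n+1}(t)$. Let $\rho_n(t)$ be the infimum of the radii of such balls.

Under the additional hypothesis of the theorem put $T=\R^s$. Otherwise let $T$ be any compact ball in $\R^s$, so that only finitely many windows $W(t)$ occur for $t\in T$. In both cases we can fix $r<R$ with $\rho_0(t)<r$ on $T$, and all $H_n(t)$ with $t\in T$ lie in one bounded set. So one constant $c$ serves in \eqref{eq:var} for all balls used below.

By Lemma \ref{Le:lin} there is $N$ such that $\|P^N(i,\cdot\,)-P^N(i',\cdot\,)\|_1<2$ whenever $i,i'$ lie in a common window. For such a pair there is $k$ with $P^N(i,k)>0$ and $P^N(i',k)>0$. Let $a_*$ be the least positive entry of the mask.

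Fix $t\in T$ and a ball $B(o,\rho)\supseteq H_n(t)$ with $\rho\le r$. Put $D(y)=\rho^2-d(y,o)^2$, which is nonnegative on $H_l(t)$ for $l\ge n$. If $i\in W(M^{l+1}t)$ and $a_{i-Mj}>0$, then \eqref{eq:var} gives
$$D(x^l_j)+c\,d(x^{l+1}_i,x^l_j)^2\le D(x_i^{l+1})/a_*.$$
Apply this along a path of $N$ steps. For $i\in W(M^{n+N}t)$ and $P^N(i,k)>0$ we obtain
$$d(x_i^{n+N},x^n_k)^2\le\frac{N^2}{c\,a_*^N}\,D(x^{n+N}_i).$$
Let $p$ minimize $D$ on $H_{n+N}(t)$. Passing through a common ancestor $k$ yields
\begin{equation}\label{eq:cap}
d(y,p)^2\le A\,D(y)\quad\text{for all }y\in H_{n+N}(t),\qquad A=\frac{4N^2}{c\,a_*^N}.
\end{equation}

Let $o'$ be the point with parameter $u=1/(1+4A)$ on the geodesic from $o$ to $p$. For $y\in B(o,\rho)$ we claim that
\begin{equation}\label{eq:shift}
d(y,o')^2\le(1-u)\,d(y,o)^2+4u\,d(y,p)^2.
\end{equation}
If $d(y,p)\le\rho$, the geodesic lies in $B(y,\rho)$ and (G2) applies. If $d(y,p)>\rho$, use
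$$d(y,o')^2\le(d(y,o)+u\rho)^2\le(1-u)\,d(y,o)^2+4u\rho^2.$$
Since $4uA=1-u$, inequalities \eqref{eq:cap} and \eqref{eq:shift} give $d(y,o')^2\le(1-u)\rho^2$ on $H_{n+N}(t)$. Therefore $\rho_{n+N}(t)\le\sqrt{1-u}\,\rho_n(t)$. So $\rho_n\le C_0\gamma^n$ on $T$, for some $C_0$ and some $\gamma<1$.

By completeness the sets $H_n(t)$ converge to a point $F(t)$. This point belongs to every small ball containing $H_n(t)$, so it is within $2C_0\gamma^n$ of each point of $H_n(t)$.

By uniform continuity of $\Phi$, there is $h>0$ such that $W(\tau)$ meets $W(\tau')$ whenever $|\tau-\tau'|\le h$. Hence, for $t,t'\in T$,
\begin{equation}\label{eq:hoelder}
|M^n(t-t')|\le h\quad\Longrightarrow\quad d(F(t),F(t'))\le4C_0\gamma^n.
\end{equation}
Thus $F$ is H\"older continuous on $T$, with exponent $\min\{1,\log(1/\gamma)/\log\|M\|\}$.

Finally fix $t_0$ with $\varphi(t_0)>0$, and suppose that $M^{-n}i$ and $M^{-n}(i+t_0)$ lie in $T$. Then $x^n_i\in H_n(M^{-n}(i+t_0))$. Applying \eqref{eq:hoelder} at most $\lceil|t_0|/h\rceil$ times along the segment between the two points gives $d(x^n_i,F(M^{-n}i))=O(\gamma^n)$, uniformly in such $i$. This proves both convergence statements.
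\end{proof}

\section{Optimality of the radius}

The hyperplanes $t_j\in\Z$ and $t_j-t_l\in\Z$ cut $\R^s$ into the simplices of the Freudenthal triangulation. Its edges are the segments $[k,k+\xi]$ with $\xi\in\{0,1\}^s\setminus\{0\}$, and its copy scaled by $1/2$ refines it. On the real line, the midpoint scheme samples the piecewise linear interpolant on this triangulation. So it converges, and its windows are the vertex sets of the simplices and their faces.

\begin{proof}[Proof of Theorem \ref{Th:sharp}]
(i) A finite subset of an open hemisphere lies in a small ball, so sufficiency follows from Theorem \ref{Th:local}. Conversely, suppose that the data on some simplex lie in no open hemisphere. Then their convex hull in $\R^{m+1}$ contains $0$.

Assume the refinement is defined at all levels, so that no edge ever carries antipodal values. Then $x^1_i=\widetilde Sx_i/|\widetilde Sx_i|$, where $\widetilde S$ acts in $\R^{m+1}$. The piecewise linear interpolant of $x$ vanishes somewhere on the simplex. So for one of its subsimplices, $0$ is in the convex hull of the values of $\widetilde Sx$ at the vertices. Normalizing these vectors preserves that property.

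By induction we obtain nested simplices, one at each level, whose data have $0$ in their convex hull. Each carries two values at distance greater than $\pi/2$. This excludes locally uniform convergence.

(ii) A compact subset of an open hemisphere lies in a small ball, and Theorem \ref{Th:main} applies. Any other compact $K$ has $0$ in its convex hull. By Carath\'eodory's theorem, $0$ is a convex combination of $m+2$ points of $K$. Assign these to the vertices of one simplex in dimension $s=m+1$, and apply (i).

(iii) Let $\ell$ be the length of a shortest closed geodesic. We first check that $R=\ell/4$. By \cite[Theorem 2.6]{Dibble}, $R$ is the minimum of $\ell/4$ and the focal radius. If $X$ is flat, the focal radius is infinite. Otherwise let $\kappa>0$ be the maximal sectional curvature. By comparison, the focal radius is at least $\pi/(2\sqrt\kappa)$. The value $\kappa$ is attained in a compact irreducible factor of the universal cover. By Helgason's theorem \cite{Helgason}, that factor contains a complete totally geodesic submanifold of dimension at least two and constant curvature $\kappa$. Hence $\ell\le2\pi/\sqrt\kappa$, and again $R=\ell/4$.

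By (G1), a shortest closed geodesic is an isometrically embedded circle. Two of its points at distance less than $\ell/2$ have a unique midpoint in $X$, which lies on the circle. Choose $r'\le r$ with $\ell/4<r'\le\ell/3$. The points with arclength coordinates $0,\pm r'$ lie in a ball of radius $r$, and they cut the circle into three arcs shorter than $\ell/2$. Call a triple with the latter property \emph{winding}. Let $x$ take only these three values, and let it take all three on some triangle.

Every triangle then carries either a winding triple or data within an arc shorter than $\ell/2$. Triangles of the second kind split into triangles of the same kind. Consider a winding triple with arcs $g_1,g_2,g_3$. After one step, the three corner triangles have data within arcs of lengths $(g_j+g_l)/2<\ell/2$, and the central triangle is winding with exactly these arcs. So the refinement is uniquely defined at all levels, and there is a nested sequence of winding triangles. Their data have diameter at least $\ell/3$, so the refinement diverges.
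\end{proof}

\begin{Rem}
On the unit sphere the endpoint $r=\pi/2$ fails for curves as well. Let $s=1$, $M=2$ and $a_{\pm1}=a_{\pm2}=\frac12$, with all other entries zero. The linear scheme halves $\sup_i|y_{i+1}-y_i|$, so it converges. Identify the equator with the unit circle in $\mathbb C$, and put $x_j=\omega^j$ for a primitive cube root of unity $\omega$. Then $x^1_{2j}=-\omega^j$ and $x^1_{2j+1}=-\omega^{j+2}$, that is, $x^1=-\bar x$. So $x^2=x$, and the refinement diverges although all barycenters involved are unique.
\end{Rem}

\section{Loss of regularity on the tripod}

We construct a scheme that detects oscillations of period two and responds with oscillations of period four. On the line, this response is almost invisible to the next step. On the tripod its negative half is cut off, which recreates a component of period two.

Write the points of the tripod as $\lambda e_\ell$, with $\lambda\ge0$ and $\ell\in\{1,2,3\}$, and denote the branch point by $o$. For a measure $\mu$, let $m_\ell$ be the integral of $d(\,\cdot\,,o)$ over the $\ell$-th leg. Then
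$$\int d(\lambda e_\ell,x)^2d\mu(x)=\lambda^2-2\lambda\lambda_\ell+\int d(o,x)^2d\mu(x),\qquad\lambda_\ell=2m_\ell-m_1-m_2-m_3.$$
So the barycenter is $\lambda_\ell e_\ell$ if some $\lambda_\ell$ is positive, and $o$ otherwise.

\begin{proof}[Proof of Theorem \ref{Th:holder}]
\emph{The mask.} All intervals below are intervals of integers. Put $q=2k+2$, let $h$ be a large multiple of $4$, and set $L=4qh$. The dilation factor is $N=10L$. Let $\sigma_n$ be the uniform probability vector on $[0,n)$, and put
$$\chi=\mathbf 1_{[0,3qh)}*\sigma_h^{*q}.$$
Then $0\le\chi\le1$, $\supp\chi\subseteq[0,L)$, and $\chi=1$ on $[L/4,3L/4)$. For $\ell=1,2,3$ define $\chi_\ell=\chi(\,\cdot-\ell L)$ and
$$u_\ell(i)=\cos(\pi i/2)\,\chi_\ell(i),\qquad v_\ell(j)=(-1)^j\,(2\chi_\ell-\chi_1-\chi_2-\chi_3)(j).$$
Let $b=N\sigma_N^{*q}$ be the mask of the B-spline of order $q$. We set $\widetilde S=A+E$, where
\begin{align*}
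(Ay)_i&=\frac1{5L}\sum_lb_{i-Nl}\sum_{j=0}^{5L-1}y_{l+j},\\
(Ey)_{Nl+i}&=\frac1{5L}\sum_{\ell=1}^3u_\ell(i)\sum_jv_\ell(j)\,y_{l+j}\qquad(0\le i<N).
\end{align*}
For $0\le i<N$, the weight of $y_{l+j}$ in $(Ay)_{Nl+i}$ is nonnegative, vanishes unless $-q<j<5L$, and equals $1/(5L)$ for $0\le j\le5L-q$. These weights sum to one. The $u_\ell$ have disjoint supports, $|u_\ell|,|v_\ell|\le1$, and all these functions are supported in $[L,4L)$. Moreover $\sum_jv_\ell(j)=0$, because $h$ is even. So $\widetilde S$ has a finite nonnegative mask satisfying the sum rule.

\smallskip
\emph{The linear scheme.} Let $\nabla y=y-y(\,\cdot-1)$ and $|y|_q=\|\nabla^qy\|_\infty$. Below, $C$ denotes constants depending only on $q$. The symbol of $b$ is $N^{1-q}(1-z^N)^q/(1-z)^q$, whence
$$|Ay|_q\le N^{1-q}|y|_q.$$
The sequence $(-1)^j\sigma_h(j)$ equals $\nabla\psi$ for a finitely supported $\psi$ with $\|\psi\|_1=\frac12$. So $v_\ell$ is the $q$-th difference of a finitely supported sequence of $\ell^1$-norm at most $3L$. Summation by parts gives
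\begin{equation}\label{eq:E}
Ey=\sum_{l,\ell}c_{l,\ell}\,u_\ell(\,\cdot-Nl),\qquad|c_{l,\ell}|\le C|y|_q.
\end{equation}
In particular $\|Ey\|_\infty$ and $|Ey|_q$ are at most $C|y|_q$.

Next, $\|\nabla^j\chi\|_\infty\le(2/h)^j$ for $j\le q$. If $g$ is a product of two translates of $\chi$, the Leibniz rule therefore gives $\|\nabla^qg\|_1\le2L(4/h)^q$. For $\zeta^2=-1$ we conclude that
$$\Big|\sum_j\zeta^jg(j)\Big|=|1-\zeta|^{-q}\Big|\sum_j\zeta^j\nabla^qg(j)\Big|\le2L(4/h)^q.$$
Hence $|\sum_jv_\ell(j)u_{\ell'}(j+l)|\le CLh^{-q}$ for all $\ell,\ell'$ and every shift $l$. The support of a translate of $v_\ell$ meets the supports of at most three summands in \eqref{eq:E}. Thus $\|E^2y\|_\infty\le Ch^{-q}|y|_q$.

Expanding $\widetilde S^2=A^2+AE+EA+E^2$ and using $N=40qh$, we obtain
$$|\widetilde S^2y|_q\le CN^{1-q}|y|_q=CN^{-2k-1}|y|_q.$$
Fix $h$ so large that $\gamma:=(CN^{-2k-1})^{1/2}<N^{-k}$ and $N^\alpha>40$. Then $\|E\widetilde S^ny\|_\infty=O(\gamma^n)$ for every bounded $y$.

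The scheme $A$ satisfies $\|\nabla Ay\|_\infty\le N^{-1}\|\nabla y\|_\infty$, so it converges. Denote its limits by $A^\infty y$. Its mask is the convolution of $b$ with a probability vector. By the product formula for the Fourier transform, its refinable function is the convolution of the B-spline of order $q$ with a compactly supported probability measure. It is therefore of class $C^{q-2}\subseteq C^k$. Now
$$\widetilde S^m=A^m+\sum_{n=0}^{m-1}A^{m-n-1}E\widetilde S^n,$$
and $A$ does not increase the supremum norm. So $\widetilde S$ converges, with limit
$$A^\infty y(t)+\sum_{n\ge0}(A^\infty E\widetilde S^ny)(N^{n+1}t).$$
The $n$-th summand has $C^k$-norm $O((N^k\gamma)^n)$, so the limit is of class $C^k$.

\smallskip
\emph{The scheme on the tripod.} Let $I=[-4L,5L)$ and $J=[-q,5L)$. The description of the weights above, applied with $l-1$ in place of $l$ when $i<0$, shows the following. For $i\in I$, the weight of $x^n_{l+j}$ in $x^{n+1}_{Nl+i}$ vanishes if $j\notin J$, and it equals
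\begin{equation}\label{eq:weights}
\frac1{5L}\Big(1+\sum_\ell u_\ell(i)v_\ell(j)\Big)\qquad\text{if }0\le j<5L-q.
\end{equation}

Say that $x$ is a \emph{pattern of height} $H>0$ if
$$x_{\ell L+j}=f(j)\,e_\ell\qquad(0\le j<L,\ \ell=1,2,3)$$
and $x=o$ elsewhere on $I$. Here we require that $0\le f\le H$, that $f$ vanish off the multiples of $4$, and that $f=H$ on the multiples of $4$ in $[L/4,3L/4)$. For such a pattern,
$$m:=\sum_jf(j)\le\frac{HL}4,\qquad m':=\sum_j\chi(j)f(j)\ge\frac{HL}8.$$

We refine a pattern once, using \eqref{eq:weights} with $l=0$. At $i\in I\setminus[L,4L)$ the three moments $m_\ell$ are equal, and the new value is $o$. At $i=\ell L+j$ with $0\le j<L$, put $\theta=\cos(\pi j/2)\chi(j)$. The moment on leg $\ell$ is $(m+\theta m')/(5L)$, and on each other leg it is $(m-\theta m')/(5L)$. The new value is therefore
$$\frac{\max\{3\theta m'-m,\,0\}}{5L}\,e_\ell.$$
So the refined data form a pattern of height $(3m'-m)/(5L)\ge H/40$.

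Start from a bounded pattern of height one. Then $x^n$ is a pattern of height $H_n\ge40^{-n}$. The limit $F$ exists by Theorem \ref{Th:main}, and $F(0)=o$ because $x^n_0=o$ for all $n$.

Now take $l=-3L$. On $l+J=[-3L-q,2L)$ all values of $x^n$ lie on the first leg. There are $L/8$ offsets $j\in[17L/4,19L/4)$ with $x^n_{l+j}=H_ne_1$, and for each of them the weight \eqref{eq:weights} is $1/(5L)$. Hence on $Nl+J$ all values of $x^{n+1}$ lie in the ray
$$\{\lambda e_1:\lambda\ge H_n/40\}.$$
This ray is closed under taking barycenters, and for every $l'$ the values on $Nl'+J$ depend only on the previous values on $l'+J$. So for every $p\ge1$ the values of $x^{n+p}$ on $N^pl+J$ lie in the same ray. For $t_n=-3LN^{-n}$ we conclude that
$$d(F(t_n),F(0))\ge40^{-n-1}.$$
Since $N^\alpha>40$, the quotient $d(F(t_n),F(0))/|t_n|^\alpha$ is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
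M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Dibble}
J.~Dibble, \emph{The convexity radius of a Riemannian manifold}, Asian J. Math. \textbf{21} (2017), 169--174; arXiv:1412.0341.

\bibitem{DS}
N.~Dyn and N.~Sharon, \emph{Subdivision schemes in metric spaces}, arXiv:2509.08070.

\bibitem{Ebner}
O.~Ebner, \emph{Nonlinear Markov semigroups and refinement schemes on metric spaces}, arXiv:1112.6003.

\bibitem{Gietl}
S.~Gietl, \emph{Generalized variance inequalities for barycenters in CAT(0) and CAT(1) spaces}, arXiv:2408.00564.

\bibitem{Grohs}
P.~Grohs, \emph{A general proximity analysis of nonlinear subdivision schemes}, SIAM J. Math. Anal. \textbf{42} (2010), 729--750.

\bibitem{Helgason}
S.~Helgason, \emph{Totally geodesic spheres in compact symmetric spaces}, Math. Ann. \textbf{165} (1966), 309--317.

\bibitem{HKW}
S.~Hildebrandt, H.~Kaul, and K.-O. Widman, \emph{An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. \textbf{138} (1977), 1--16.

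\bibitem{HW1}
S.~H\"uning and J.~Wallner, \emph{Convergence of subdivision schemes on Riemannian manifolds with nonpositive sectional curvature}, Adv. Comput. Math. \textbf{45} (2019); arXiv:1710.08621.

\bibitem{HW2}
S.~H\"uning and J.~Wallner, \emph{Convergence analysis of subdivision processes on the sphere}, IMA J. Numer. Anal. \textbf{42} (2022); arXiv:2001.09426.

\bibitem{Kendall}
W.~S. Kendall, \emph{Convexity and the hemisphere}, J. London Math. Soc. (2) \textbf{43} (1991), 567--576.

\bibitem{Sturm}
K.-T. Sturm, \emph{Nonlinear martingale theory for processes with values in metric spaces of nonpositive curvature}, Ann. Probab. \textbf{30} (2002), 1195--1222.

\bibitem{Wallner}
J.~Wallner, \emph{Geometric subdivision and multiscale transforms}, Handbook of Variational Methods for Nonlinear Geometric Data, Springer, 2020; arXiv:1907.07550.

\bibitem{WD}
J.~Wallner and N.~Dyn, \emph{Convergence and $C^1$ analysis of subdivision schemes on manifolds by proximity}, Comput. Aided Geom. Design \textbf{22} (2005), 593--622.

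\bibitem{Yokota}
T.~Yokota, \emph{Convex functions and barycenter on CAT(1)-spaces of small radii}, J. Math. Soc. Japan \textbf{68} (2016), 1297--1323.

\end{thebibliography}

\end{document}
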